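\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vp}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
\LARGE A SHORT PROOF OF THE\\
POPA--SINCLAIR--SMITH\\
PERTURBATION THEOREM
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

\begin{abstract}
Popa, Sinclair and Smith showed that if two von Neumann subalgebras of a type
${\rm II}_1$ factor satisfy $\|\E_{\A}-\E_{\B}\|_{\infty,2}\le\delta$, then they
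have large compressions which are conjugate by a partial isometry $v$ with
$\|1-v\|_2\le 69\delta$. We give a short proof of the full theorem, with $12$ in
place of $69$. Averaging both Jones projections produces an operator inequality,
and a geometric series then identifies a large corner of the basic construction
for $\B$ with a compression of $\A$. The proof needs no index theory, type
decomposition, analysis of relative commutants or unbounded operators.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns von Neumann subalgebras $\A$ and $\B$ of a finite von Neumann
algebra $\N$ whose unit balls are close in the trace norm. Write $\E_{\A}$ and
$\E_{\B}$ for the trace preserving conditional expectations, and put
\begin{equation}\label{eq1.1}
\|\E_{\A}-\E_{\B}\|_{\infty,2}
=\sup\{\|\E_{\A}(x)-\E_{\B}(x)\|_2\colon x\in\N,\ \|x\|\le1\}.
\end{equation}
The notation $\A\subset_\delta\B$ means that $\|a-\E_{\B}(a)\|_2\le\delta$ for
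every contraction $a\in\A$. When \eqref{eq1.1} is at most $\delta$, both
$\A\subset_\delta\B$ and $\B\subset_\delta\A$ hold.

The main theorem of Popa, Sinclair and Smith, \cite[Theorem 5.2]{PSS}, describes
the pairs for which \eqref{eq1.1} is at most $\delta$. It provides projections
$p\in\A$, $p'\in\A'\cap\N$, $q\in\B$, $q'\in\B'\cap\N$, and a partial isometry
$v\in\N$ from $pp'$ to $qq'$ which carries $pp'\A pp'$ onto $qq'\B qq'$, with
\begin{equation}\label{eq1.2}
\|1-v\|_2\le69\delta,\qquad \|1-pp'\|_2=\|1-qq'\|_2\le35\delta.
\end{equation}
We reprove this as Theorem \ref{main}, with constants $12$ and $6$.

The hard step is to find a large projection $f$ in the basic construction
$\langle\N,\B\rangle$ which commutes with $\A$ and satisfies
\begin{equation}\label{eq1.3}
f\langle\N,\B\rangle f=\A f.
\end{equation}
In \cite{PSS}, Christensen's averaging method, \cite{Ch}, gives a projection for
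which \eqref{eq1.3} holds approximately in trace norm. Equality is then obtained
from a containment theorem, \cite[Theorem 3.5]{PSS}. That theorem is proved by four
successive compressions, of which three serve to bring the relative commutant and
the two centers into agreement. The fourth rests on \cite[Theorem 2.6]{PSS}, where
one passes to quotients by maximal ideals and applies Jones' restriction on the
index, \cite{Jo}. Finally, a lemma on unbounded operators, \cite[Lemma 5.1]{PSS},
takes the conclusion back from $\langle\N,\B\rangle$ to $\N$. The case of masas had
been studied in \cite{SS1}, and \cite{SS2} contains a textbook account of the
subject. Ioana, \cite[Lemma 3.1]{Io}, showed that one near containment makes $\A$
close to a subalgebra of ${\mathbb M}_2\otimes\B$; this gives an embedding but not
surjectivity. We know of no earlier proof of the general theorem which avoids the
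containment theorem.

Our proof reaches \eqref{eq1.3} with a single spectral projection. We average
$e_{\B}$ over the left action of $\A$ to get an operator $h$, and we also average
$e_{\A}$ over the right action of $\B$ to get an operator $k$. The new observation
is that there is a positive map $\phi\colon\langle\N,\B\rangle\to\A$ with
\begin{equation}\label{eq1.4}
\phi(1)\le1,\qquad \phi(T)\ge (kh)T(kh)^*\quad\text{for } T\ge0.
\end{equation}
The size of a positive map is controlled by its value at $1$. So, on a spectral
subspace where $(kh)(kh)^*$ is near $1$, the two sides of \eqref{eq1.4} are close in
\emph{operator} norm, and \eqref{eq1.3} follows by iteration. The same two averages
show that the vector needed for the return to $\N$ is a bounded element.

Several ingredients are borrowed. The averaging in Proposition \ref{avg} is
Christensen's, \cite{Ch}. The plan of passing from \eqref{eq1.3} to $v$ by two polar
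decompositions is that of \cite{PSS}, and comes from Popa's intertwining technique,
\cite[Appendix]{Po}. Inequality \eqref{eq1.4} is modeled on the Pimsner--Popa
inequality, and $\phi$ is a variant of the pull down map, \cite{PP}. Our use of it
was suggested by the known fact that a conditional expectation with
$\E(x)\ge\lambda x$ for all $x\ge0$ and some $\lambda>1/2$ is the identity (see
\cite{PP,FK} for such inequalities). The iteration is a standard device of operator
norm perturbation theory. Vaes, \cite{Va}, has used the basic constructions of two
subalgebras together, in a qualitative way, to find bimodules of finite index.

Section \ref{sec2} recalls the basic construction and defines $h$ and $k$. Section
\ref{sec3} proves \eqref{eq1.4} and \eqref{eq1.3}, and Section \ref{sec4} deduces
the theorem. Beyond general von Neumann algebra theory, these sections assume only
\eqref{eq2.1} and \eqref{eq2.2}. Section \ref{sec5}, which is not needed for the
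main proof, recovers the containment theorem and the estimate of \cite{PSS} for
unitaries which almost normalize a masa.

\section{Preliminaries}\label{sec2}

Throughout, $\N$ is a von Neumann algebra with a faithful normal tracial state
$\tau$. It need not be a factor or have separable predual. Subalgebras contain the
identity of $\N$, and $\U(\cdot)$ denotes the unitary group.

We let $\N$ act on $H=L^2(\N,\tau)$ with trace vector $\xi$, and write
$\omega(T)=\langle T\xi,\xi\rangle$ for $T\in B(H)$. The conjugation $J$ is given by
$Jx\xi=x^*\xi$. Then $Jx^*J$ is right multiplication by $x$, and the left and right
multiplications are each other's commutants. For a subalgebra $\B$, the projection
$e_{\B}\colon x\xi\mapsto\E_{\B}(x)\xi$ fixes $\xi$ and commutes with $\B$ and $J$,
and $b\mapsto be_{\B}$ is isometric on $\B$. The von Neumann algebra
$\langle\N,\B\rangle$ generated by $\N$ and $e_{\B}$ has the following standard
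properties, \cite{Jo,SS2}:
\begin{equation}\label{eq2.1}
\langle\N,\B\rangle=(J\B J)',\qquad e_{\B}\langle\N,\B\rangle e_{\B}=\B e_{\B},
\end{equation}
and it carries a faithful normal semifinite trace $\Tr$ with
\begin{equation}\label{eq2.2}
\Tr(xe_{\B}y)=\tau(xy),\qquad x,y\in\N.
\end{equation}
As for any normal semifinite trace, $\|T\|_{2,\Tr}=\Tr(T^*T)^{1/2}\in[0,\infty]$ is
weakly lower semicontinuous. If $T\in\langle\N,\B\rangle$ and
$e_{\B}T^*Te_{\B}=be_{\B}$ with $b\in\B$, then $\|T\xi\|^2$ and
$\|Te_{\B}\|_{2,\Tr}^2$ both equal $\tau(b)$. Hence
\begin{equation}\label{eq2.3}
\|T\xi\|\le\|T\|_{2,\Tr},\qquad T\in\langle\N,\B\rangle.
\end{equation}

For the rest of this section and the next, we fix $\delta\ge0$ and subalgebras with
$\A\subset_\delta\B$ and $\B\subset_\delta\A$, and we put $\M=\langle\N,\B\rangle$.
The following is Christensen's argument, applied once on each side.

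\begin{pro}\label{avg}
The weakly closed convex hulls
\begin{align*}
K_1&=\overline{\rm conv}\,\{ue_{\B}u^*\colon u\in\U(\A)\},\\
K_2&=\overline{\rm conv}\,\{Ue_{\A}U^*\colon U\in\U(J\B J)\}
\end{align*}
contain positive contractions $h\in K_1$ and $k\in K_2$, both in $\A'\cap\M$, such
that
\begin{equation}\label{eq2.4}
\omega(1-h)\le\delta^2,\qquad \omega(1-k)\le\delta^2,\qquad
\|ha\|_{2,\Tr}\le\|a\|_2\quad(a\in\A).
\end{equation}
\end{pro}

\begin{proof}
Let $T=ue_{\B}u^*$ with $u\in\U(\A)$. Then
$\omega(1-T)=\|u^*-\E_{\B}(u^*)\|_2^2\le\delta^2$, and $\|Ta\|_{2,\Tr}\le\|a\|_2$ for
$a\in\A$ by \eqref{eq2.2}. By convexity and lower semicontinuity, both inequalities
hold for all $T\in K_1$. The norm $\|\cdot\|_{2,\Tr}$ attains a finite minimum on
the weakly compact set $K_1\subseteq\M$, at a point $h$ which is unique by the
parallelogram law. Conjugation by $\U(\A)$ preserves $K_1$ and the norm, so
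$h\in\A'$.

Exchanging $\A$ and $\B$ gives an operator $h_1\in\B'\cap(J\A J)'$ with
$\omega(1-h_1)\le\delta^2$. Then $k=Jh_1J$ lies in $K_2$ and in
$(J\B J)'\cap\A'=\M\cap\A'$, and $\omega(k)=\omega(h_1)$.
\end{proof}

\section{A corner of the basic construction}\label{sec3}

We need two facts about the product $kh$. The first is the key to the paper.

\begin{lem}\label{dom}
There is a positive linear map $\phi\colon\M\to\A$ such that $\phi(1)\le1$ and
$khThk\le\phi(T)$ for all positive $T\in\M$.
\end{lem}

\begin{proof}
By \eqref{eq2.4}, the formula $R(a\xi)=ha$ defines a contraction
$R\colon L^2(\A,\tau)\to L^2(\M,\Tr)$, and $R$ intertwines the right actions of
$\A$. Let $T\in\M$ act on $L^2(\M,\Tr)$ by left multiplication. Then $R^*TR$
commutes with the right action of $\A$ on $L^2(\A,\tau)$, so it is left
multiplication by an element $\phi(T)\in\A$. The map $\phi$ is linear and positive,
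and $\phi(1)\le1$.

Fix $T\ge0$. For $a\in\A$, \eqref{eq2.3} gives
\begin{equation}\label{eq3.1}
\|T^{1/2}ha\xi\|\le\|T^{1/2}ha\|_{2,\Tr}=\|\phi(T)^{1/2}a\xi\|.
\end{equation}
Now regard $\phi(T)\in\A$ as an operator on $H$. It commutes with $e_{\A}$, and
$\A\xi$ is dense in $e_{\A}H$, so \eqref{eq3.1} shows that $X=e_{\A}$ satisfies
\begin{equation}\label{eq3.2}
\|T^{1/2}hX\zeta\|\le\|\phi(T)^{1/2}\zeta\|\qquad\text{for all }\zeta\in H.
\end{equation}
The set of $X\in B(H)$ satisfying \eqref{eq3.2} is convex and weakly closed. It is
invariant under conjugation by $\U(J\B J)$, because these unitaries commute with
the elements $T^{1/2}h$ and $\phi(T)^{1/2}$ of $\M$. It therefore contains $K_2$,
and the case $X=k$ is the required inequality.
\end{proof}

The second fact allows us to work with bounded operators only.

\begin{lem}\label{bdd}
If $T\in\M$, then $khT\xi\in\N\xi$.
\end{lem}

\begin{proof}
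Assume $\|T\|\le1$. The set $C=\{x\xi\colon x\in\N,\ \|x\|\le1\}$ is convex and
weakly compact in $H$. For $u\in\U(\A)$, \eqref{eq2.1} gives a contraction $b\in\B$
with $e_{\B}u^*Te_{\B}=be_{\B}$, so $ue_{\B}u^*T\xi=ub\xi\in C$. Hence $hT\xi\in C$.
Since $e_{\A}$ and the unitaries of $J\B J$ map $C$ into itself, so does $k$.
\end{proof}

\begin{thm}\label{corner}
Let $c=kh$, and let $f\in\A'\cap\M$ be the spectral projection of $cc^*$ for the
interval $[2/3,1]$. Then
\begin{itemize}
\item[\rm (i)] $f\M f=\A f$;
\item[\rm (ii)] $f\M\xi\subseteq\N\xi$;
\item[\rm (iii)] $\omega(1-f)\le18\delta^2$.
\end{itemize}
\end{thm}

\begin{proof}
Let $g(t)=1/t$ on $[2/3,1]$ and $g(t)=0$ elsewhere, and put $d=c^*g(cc^*)\in\M$.
Then $cd=f$ and $\|d\|^2=\|g(cc^*)\|\le3/2$.

(i) By Lemma \ref{dom}, the map $\psi(T)=f(\phi(T)-cTc^*)f$ is positive on $\M$, and
$\psi(1)\le f(1-cc^*)f\le1/3$. Thus $\|\psi(T)\|\le\|T\|/3$ for self-adjoint $T$.
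Given a self-adjoint $S\in f\M f$, take $T=dSd^*$. Then $cTc^*=S$, and so
\begin{equation}\label{eq3.3}
\|S-\phi(T)f\|=\|\psi(T)\|\le\tfrac13\cdot\tfrac32\,\|S\|=\tfrac12\|S\|.
\end{equation}
Here $\phi(T)f\in\A f$, and the remainder $S-\phi(T)f$ is again a self-adjoint
element of $f\M f$. Iterating puts $S$ within $2^{-n}\|S\|$ of $\A f$ for every $n$.
The algebra $\A f$ is norm closed, being a $*$-homomorphic image of $\A$, so
$S\in\A f$. The reverse inclusion is clear.

(ii) This follows from Lemma \ref{bdd}, since $f=khd$.

(iii) As $0\le h,k\le1$, \eqref{eq2.4} shows that $(1-h)\xi$ and $(1-k)\xi$ have norm
at most $\delta$. The identity
\[
1-c=(1-k)+(1-h)-(1-k)(1-h)
\]
then gives $|\omega(1-c)|\le3\delta^2$. By the definition of $f$ and the positivity
of $(1-c)(1-c)^*$,
\[
1-f\le3(1-cc^*)\le3\bigl((1-c)+(1-c)^*\bigr),
\]
and we apply $\omega$.
\end{proof}

\section{Spatial isomorphism of compressions}\label{sec4}

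It remains to pass from $\M$ to $\N$. We use two familiar properties of the polar
decomposition (compare \cite[Section 4]{PSS}), whose proofs we include.

\begin{lem}\label{polar}
Let $y\in\N$ have polar decomposition $y=w|y|$.
\begin{itemize}
\item[\rm (i)] If $a,b\in\N$ are self-adjoint and $ay=yb$, then $aw=wb$.
\item[\rm (ii)] $\|1-ww^*\|_2\le\|1-y\|_2$ and $\|1-w\|_2\le2\|1-y\|_2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $y^*yb=y^*ay=by^*y$, the element $b$ commutes with $|y|$ and with its
support $w^*w$. Thus $(aw-wb)|y|=0$, and so $aw-wb=(aw-wb)w^*w=0$.

(ii) The first inequality follows from $1-ww^*=(1-ww^*)(1-y)$. Since
$|\tau(y)|\le\tau(|y|)$, expanding the squares gives $\|1-|y|\|_2\le\|1-y\|_2$. The
second inequality now follows from $1-w=(1-y)-w(1-|y|)$.
\end{proof}

We can now prove \cite[Theorem 5.2]{PSS}, with smaller constants.

\begin{thm}\label{main}
Let $\A$ and $\B$ be von Neumann subalgebras of $\N$ and let $\delta\ge0$. Suppose
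that $\|\E_{\A}-\E_{\B}\|_{\infty,2}\le\delta$, or merely that $\A\subset_\delta\B$
and $\B\subset_\delta\A$. Then there are projections $p\in\A$, $p'\in\A'\cap\N$,
$q\in\B$, $q'\in\B'\cap\N$ and a partial isometry $v\in\N$ such that
\begin{gather}
\label{eq4.1}
v^*v=pp',\qquad vv^*=qq',\qquad v(pp'\A pp')v^*=qq'\B qq',\\
\label{eq4.2}
\|1-v\|_2\le12\delta,\qquad \|1-pp'\|_2=\|1-qq'\|_2\le6\delta.
\end{gather}
If the relative commutants of $\A$ and $\B$ in $\N$ are their respective centers,
then $pp'\in\A$ and $qq'\in\B$.
\end{thm}

\begin{proof}
Take $f$ from Theorem \ref{corner}, and let $fe_{\B}=V|fe_{\B}|$ be the polar
decomposition in $\M=\langle\N,\B\rangle$, so that $fV=V=Ve_{\B}$. By Theorem
\ref{corner} (ii), $V\xi=y\xi$ for some $y\in\N$. Let $y=w|y|$ be its polar
decomposition, and put
\[
v=w^*,\qquad r=ww^*,\qquad s=w^*w.
\]

We begin with the estimates. Since $V^*e_{\B}=|fe_{\B}|\ge e_{\B}fe_{\B}$, we have
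$\tau(y^*)=\omega(V^*e_{\B})\ge\omega(f)$. Also $\|y\|_2=\|V\xi\|\le1$, so
\begin{equation}\label{eq4.3}
\|1-y\|_2^2\le2-2\omega(f)\le36\delta^2.
\end{equation}
Lemma \ref{polar} (ii) gives $\|1-v\|_2\le12\delta$ and
$\|1-s\|_2=\|1-r\|_2\le6\delta$.

Next, $VV^*\in f\M f=\A f$ and $V^*V\in e_{\B}\M e_{\B}=\B e_{\B}$. Projections lift
through normal surjective $*$-homomorphisms, so $VV^*=pf$ and $V^*V=qe_{\B}$ for some
projections $p\in\A$ and $q\in\B$. Then $T\mapsto V^*TV$ is a $*$-isomorphism of
$pf\M pf=p\A pf$ onto $qe_{\B}\M qe_{\B}=q\B qe_{\B}$. Say that self-adjoint elements
$a\in p\A p$ and $b\in q\B q$ are \emph{matched} if $V^*aV=be_{\B}$. Every
self-adjoint element of either algebra is matched with one of the other, and a
matched pair satisfies $aV=VV^*aV=Vb$.

Since $V$ commutes with right multiplication by $\B$, we have $Vb\xi=yb\xi$ for all
$b\in\B$. Applying the relations $pV=V=Vq$ and $aV=Vb$ to $\xi$ therefore gives
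$py=y=yq$ and, for matched pairs, $ay=yb$. Hence $r\le p$, $s\le q$ and, by Lemma
\ref{polar} (i), $aw=wb$. This equation and its adjoint yield
\begin{equation}\label{eq4.4}
ar=wbw^*=ra,\qquad bs=w^*aw=sb.
\end{equation}
So $r$ commutes with $p\A p$, $s$ commutes with $q\B q$, and
\begin{equation}\label{eq4.5}
v(r\A r)v^*=w^*(p\A p)w=(q\B q)s=s\B s.
\end{equation}

Finally, let $p'=\bigvee_{u\in\U(\A)}uru^*$, a projection in $\A'\cap\N$. For
$u\in\U(\A)$ we have $pur=(pup)r=r(pup)$, so $p$ maps the range of $p'$ into that of
$r$. Thus $pp'\le r$, and equality holds since $r\le p$ and $r\le p'$. In the same
way $s=qq'$ for a projection $q'\in\B'\cap\N$. This proves \eqref{eq4.1} and
\eqref{eq4.2}. Under the last hypothesis of the theorem, $p'\in\A$ and $q'\in\B$.
\end{proof}

\begin{rem}
Separate arguments in \cite[Theorems 5.3 and 5.4]{PSS} lower the constants $(69,35)$
of \eqref{eq1.2} to $(30,15)$ for masas and to $(13,\sqrt{67})$ for subfactors. Both
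sets of estimates are contained in \eqref{eq4.2}. We have not tried to optimize our
constants.
\end{rem}

\section{Inclusions and masas}\label{sec5}

The containment theorem, which was the main input to the original proof, now
appears as the case $\B=\N$ of Theorem \ref{corner}. In \cite[Theorem 3.5]{PSS} it
has $23$ in place of $6$.

\begin{cor}\label{cont}
Let $\A$ be a von Neumann subalgebra of $\N$ with $\N\subset_\delta\A$. Then there is
a projection $f$ in the center of $\A'\cap\N$ such that $f\N f=\A f$ and
$\tau(f)\ge1-6\delta^2$.
\end{cor}

\begin{proof}
With $\B=\N$ we have $\M=\N$ and $h=1$. Theorem \ref{corner} gives $f\N f=\A f$ for
the spectral projection $f$ of $k^2\in\A'\cap\N$ corresponding to $[2/3,1]$, and
\[
\tau(1-f)\le3\tau(1-k^2)\le6\tau(1-k)\le6\delta^2.
\]
By construction, $k$ is the unique element of $K_2$ of least $2$-norm for the trace
on $\A'=J\langle\N,\A\rangle J$. Let $z\in\U(\A'\cap\N)$. Since $z\A=\A z$, we have
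$ze_{\A}z^*=Ue_{\A}U^*$ for $U=Jz^*J$. As $z$ commutes with $J\N J$, conjugation by
$z$ preserves $K_2$. It also preserves the trace of $\A'$, so it fixes $k$, and
hence $f$.
\end{proof}

Now let $\A$ be a masa in a separably acting type ${\rm II}_1$ factor $\N$, and let
$N(\A)$ be its group of normalizing unitaries. We shall use Dye's extension
theorem, \cite{Dy,JP}: if $v\in\N$ is a partial isometry with $v^*v,vv^*\in\A$ and
$v\A v^*=\A vv^*$, then $v=nv^*v$ for some $n\in N(\A)$. The next result is
\cite[Theorem 6.2]{PSS}, where the constant is $90$ and Dye's theorem plays the same
role. The constant $31$ was obtained in \cite{SS1}.

\begin{cor}\label{masa}
For every unitary $u\in\N$,
\begin{equation}\label{eq5.1}
\inf_{n\in N(\A)}\|u-n\|_2\le26\,\|(I-\E_{u\A u^*})\E_{\A}\|_{\infty,2}
\le26\,\|\E_{\A}-\E_{u\A u^*}\|_{\infty,2}.
\end{equation}
\end{cor}

\begin{proof}
Put $\B=u\A u^*$ and $\vp=\|(I-\E_{\B})\E_{\A}\|_{\infty,2}$. Then $\A\subset_\vp\B$
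and $\vp\le\|\E_{\A}-\E_{\B}\|_{\infty,2}$. If $b\in\B$ is a contraction and
$z\in\U(\A)$, then $b$ commutes with $\E_{\B}(z)$, so
\[
2\,{\rm Re}\,\tau\bigl(b^*(b-zbz^*)\bigr)=\|bz-zb\|_2^2\le4\vp^2.
\]
The element of least norm in the $\|\cdot\|_2$-closed convex hull of the $zbz^*$ is
$\E_{\A'\cap\N}(b)=\E_{\A}(b)$, so averaging gives $\|b-\E_{\A}(b)\|_2^2\le2\vp^2$.
Thus Theorem \ref{main} applies with $\delta=\sqrt2\,\vp$. For the resulting $v$, the
partial isometry $u^*v$ satisfies the hypotheses of Dye's theorem, so $v=unv^*v$
with $n\in N(\A)$. Therefore
\[
\|u-n^*\|_2=\|un-1\|_2\le\|un(1-v^*v)\|_2+\|v-1\|_2\le18\sqrt2\,\vp\le26\vp.
\qedhere
\]
\end{proof}

\end{document}
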